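\documentclass[12pt]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{enum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Map}{\operatorname{Map}}
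\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Quotients of Grandis homological categories]{Fibrational approach to Serre and Verdier quotients of Grandis homological categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian category has a quotient by each Serre subcategory, and a stable $\infty$-category has a quotient by each thick subcategory. We show that both facts are cases of one localization theorem, which needs neither additivity nor a zero object. It holds for all homological categories in the sense of M.~Grandis, and for an $\infty$-categorical version of them that includes stable $\infty$-categories and symmetric categorical groups. Every thick subcategory has a homological quotient and is the kernel of the quotient functor, and these quotients satisfy the third isomorphism theorem. It follows that the $2$-category of pointed homological categories is $2$-homological, as conjectured by E.~Caviglia, Z.~Janelidze, L.~Mesiti and \"U.~Reimaa. We obtain the same result in the non-pointed and in the $\infty$-categorical setting, and we show that it fails if either of the two main axioms of Grandis is dropped.
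\end{abstract}

\maketitle

\section{Introduction}

Serre quotients of abelian categories \cite{Gab62} and Verdier quotients of triangulated categories \cite{Ver96} behave like quotients of modules. They have kernels, they are determined by their kernels, and they satisfy the third isomorphism theorem. One aim of $2$-dimensional homological algebra is to explain this behaviour and to find how far it extends.

A framework for the question was set up by Caviglia, Janelidze and Mesiti \cite{CJM25}, who defined $2$-kernels and $2$-cokernels relative to a $2$-ideal and characterized $2$-dimensional Grandis exactness by means of fibrations. With Reimaa \cite{CJMR26}, they then introduced $2$-homological $2$-categories, modelled on the pointed homological categories of Grandis \cite{Gra92,Gra13}. They proved that abelian categories, triangulated categories and di-exact homological categories each form such a $2$-category. They conjectured that the same is true of \emph{all} pointed homological categories, took a first step in that direction, and asked for a non-pointed theory. The conjecture says that the axioms of non-abelian homological algebra hold again, one dimension higher, for the collection of their own models.

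In this paper we prove the conjecture, as a consequence of a localization theorem for \emph{homological $\infty$-categories}. These include all Grandis homological categories, pointed or not, all stable $\infty$-categories, and the $(2,1)$-category of symmetric categorical groups. Our main result, Theorem~\ref{main}, states that if $\N$ is a thick subcategory of a homological $\infty$-category $\C$, then there is a homological quotient $\C/\N$, universal among exact functors that annihilate $\N$, whose kernel is exactly $\N$. Moreover, for thick $\N\subseteq\M$, the functor $\M/\N\to\C/\N$ is fully faithful and
\[
(\C/\N)/(\M/\N)\simeq\C/\M .
\]
The conjecture and its non-pointed and $\infty$-categorical forms follow in Theorem~\ref{twohom}.

The known constructions of such quotients use fractions. In a general homological category, the comparison $y/(x\wedge y)\to(x\vee y)/x$ between subquotients need not be invertible, so the usual three-arrow fractions cannot be composed in the usual way. We do not describe the morphisms of the quotient at all. Instead we localize the whole bifibration of normal subobjects. Kernels and cokernels are given by adjoint functors defined on its total category, and adjunctions survive localization. A second fibration, of the normal subobjects that lie in $\M$, gives the full faithfulness of $\M/\N\to\C/\N$.

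The idea of expressing exactness through the fibration of subobjects comes from \cite{JW16} and \cite{CJM25}. Our outside tools are a theorem of Hinich \cite{Hin16} on localizations of fibrations and a theorem of Cisinski \cite{Cis19} on localizations of slices.

\section{Homological fibrations, kernels, cokernels}

In this section we give a fibrational definition of a homological $\infty$-category. We then show that it agrees with the definition of Grandis for ordinary categories, and that in the pointed case it can be stated in terms of fibres and cofibres.

Ordinary categories are regarded as $\infty$-categories, and all categories are small with respect to some universe. A \emph{bifibration} is a functor $p\colon\E\to\C$ that is both a cartesian and a cocartesian fibration. We write $\E_X$ for the fibre over $X$, and $f_*\dashv f^*$ for the adjunction between fibres induced by $f\colon X\to Y$. If every fibre has an initial object $0_X$ and a terminal object $1_X$, these form fully faithful sections with $0\dashv p\dashv 1$.

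\begin{definition}\label{defhom}
A \emph{homological fibration} is a bifibration $p\colon\E\to\C$ that satisfies the following three conditions.
\begin{enumerate}[label=(F\arabic*)]
\item Every fibre has an initial and a terminal object, and there are adjunctions
\[
Q\dashv 0\dashv p\dashv 1\dashv S .
\]
For $x\in\E_X$, the counit $\varepsilon_x\colon 1_{Sx}\to x$ lies over a morphism $m_x\colon Sx\to X$, and the unit $\eta_x\colon x\to 0_{Qx}$ lies over a morphism $e_x\colon X\to Qx$. Morphisms equivalent to some $m_x$ are called \emph{kernels}, and those equivalent to some $e_x$ are called \emph{cokernels}.
\item For every $x\in\E_X$, the functors
\[
(m_x)_*\colon\E_{Sx}\to(\E_X)_{/x}\qquad\text{and}\qquad e_x^*\colon\E_{Qx}\to(\E_X)_{x/}
\]
determined by $\varepsilon_x$ and $\eta_x$ are equivalences.
\item $S$ sends cartesian morphisms over cokernels to cokernels, and $Q$ sends cocartesian morphisms over kernels to kernels.
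\end{enumerate}
A \emph{homological $\infty$-category} is an $\infty$-category $\C$ equipped with a homological fibration. An object $X$ of $\C$ is \emph{null} if $0_X\to 1_X$ is invertible.
\end{definition}

\begin{remark}
One should think of $x\in\E_X$ as a short exact sequence $Sx\to X\to Qx$. The functor $S$ is comprehension in the sense of Lawvere \cite{Law70}, and strings of adjoints as in (F1) appear in \cite{CJWW15}; see also \cite{JW16}. The definition is self-dual under passage to $p^{\mathrm{op}}$, and we use the duals of our statements freely.

Equivalences preserve terminal and initial objects. So (F2) implies that $\varepsilon_x$ is cocartesian and $\eta_x$ is cartesian, that is,
\[
(m_x)_*1\simeq x\simeq e_x^*0 .
\]
\end{remark}

Given a morphism $x\to y$ in $\E_X$, we denote by $x'\in\E_{Sy}$ and $y'\in\E_{Qx}$ the objects that correspond to it under (F2).

\begin{lemma}\label{basic}
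The following hold in a homological fibration, for $x\to y$ in $\E_X$.
\begin{enum}
\item The functor $\E\to\Fun([1],\C)$, $z\mapsto m_z$, is fully faithful.
\item $S$ inverts cocartesian morphisms over kernels. Hence kernels are closed under composition, and $Sx\to Sy$ is the kernel $m_{x'}$.
\item Let $f\colon Z\to X$, and let $h\colon Sf^*y\to Sy$ be the image of the cartesian morphism $f^*y\to y$. Then $h^*x'\simeq(f^*x)'$.
\item The image $Sy\to Sy'$ of the cartesian morphism $y\to y'$ is the cokernel $e_{x'}$. In particular $Qx'\simeq Sy'$. We denote this object by $y/x$.
\item We have $y/0\simeq Sy$ and $1/x\simeq Qx$. The object $y/x$ is null if and only if $x\to y$ is invertible. If $m\colon Y\to X$ is a kernel and $u\to v$ lies in $\E_Y$, then $m_*v/m_*u\simeq v/u$.
\end{enum}
\end{lemma}

\begin{proof}
(i) Let $z\in\E_Z$ and $w\in\E_W$. Since $\varepsilon_z$ is cocartesian,
\[
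\Map(z,w)\simeq\Map(1_{Sz},w)\times_{\Map(Sz,W)}\Map(Z,W),
\]
and $\Map(1_{Sz},w)\simeq\Map(Sz,Sw)$.

(ii) Let $m=m_y$ and $v\in\E_{Sy}$. For $Z\in\C$, the map $\Map(1_Z,v)\to\Map(1_Z,m_*v)$ lies over the equivalence $\Map(1_Z,1_{Sy})\simeq\Map(1_Z,y)$. On the fibres over $g\colon Z\to Sy$ it is the map
\[
\Map_{\E_{Sy}}(g_*1,v)\to\Map_{(\E_X)_{/y}}(m_*g_*1,m_*v),
\]
which is an equivalence by (F2). So $Sv\to Sm_*v$ is invertible and $m\circ m_v\simeq m_{m_*v}$. For the last claim take $v=x'$.

(iii) By naturality of $\varepsilon$, the equivalences (F2) identify $h_*$ with the functor $(\E_Z)_{/f^*y}\to(\E_X)_{/y}$ induced by $f_*$. Hence they identify $h^*$ with the right adjoint of this functor, which is induced by $f^*$.

(iv) Call this morphism $g$. We apply (iii) to $f=e_x$ and to the morphism $0\to y'$ of $\E_{Qx}$, which $e_x^*$ sends to $x\to y$. This gives $g^*0\simeq x'$. By (F3), $g$ is a cokernel $e_z$, and then $z\simeq g^*0\simeq x'$.

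(v) The first two formulas hold because the sections $0$ and $1$ are fully faithful. Using (F2) twice, $\E_{y/x}$ is the category of factorizations of $x\to y$ in $\E_X$, and its morphism $0\to1$ is given by $x\to y$. This proves the second claim. Finally, the equivalence $Sv\simeq Sm_*v$ of (ii) is compatible with the counits, so it identifies $u'$ with $(m_*u)'$.
\end{proof}

\begin{definition}
A functor $F\colon\C\to\D$ between homological $\infty$-categories is \emph{exact} if it lifts to a functor between the total categories, also denoted $F$, such that:
\begin{itemize}
\item[-] the lift preserves cartesian morphisms, cocartesian morphisms and the objects $0_X$ and $1_X$;
\item[-] the comparison morphisms $FSx\to SFx$ and $QFx\to FQx$ are invertible.
\end{itemize}
We write $\Ex(\C,\D)$ for the full subcategory of $\Fun(\C,\D)$ on the exact functors. We say that $F$ \emph{annihilates} $X$ if $FX$ is null. The \emph{kernel} of $F$ is the full subcategory of the objects it annihilates.
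\end{definition}

An exact functor preserves null objects and the objects $y/x$. By Lemma~\ref{basic}(i), its lift is determined by $m_{Fx}\simeq Fm_x$.

We now recall the definition of Grandis \cite{Gra92,Gra13}. A \emph{homological category} is an ordinary category with an ideal of null morphisms such that:
\begin{enumerate}[label=(ex\arabic*),start=0,leftmargin=4em]
\item every null morphism factors through an object whose identity is null;
\item every morphism has a kernel and a cokernel relative to the ideal;
\item kernels are closed under composition, and so are cokernels;
\item if $m\colon Y\to X$ is a kernel, $e\colon X\to Z$ is a cokernel and $\ker e$ factors through $m$, then $em$ is a cokernel followed by a kernel.
\end{enumerate}

\begin{proposition}\label{ordinary}
Homological categories in the sense of Grandis correspond to the homological fibrations whose base is an ordinary category and whose fibres are posets. The exact functors are those that preserve kernels and cokernels.
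\end{proposition}

\begin{proof}
Let $\C$ satisfy (ex0)--(ex3). Let $\E$ be the full subcategory of the arrow category on the kernels, and let $p$ be the codomain functor. Every kernel is the kernel of its cokernel and dually, so $\E$ is also equivalent to the category of cokernels, with $p$ the domain functor. It therefore suffices to check one half of each axiom.

The functor $p$ is a cartesian fibration, with $f^*y=\ker(\cok(y)f)$. The identity is terminal in each fibre, and $S$ is the domain functor. For a kernel $m$, the functor $m_*$ is composition with $m$, by (ex2). If $mu$ is a kernel, then $u=\ker(\cok(mu)m)$. This proves (F2). If $y\to y'$ is cartesian over $e_x$, then $x\leq y$ and $y'=(e_x)_*y$ by the dual half of (F2). So $m_{y'}=\ker\cok(e_xm_y)$, and (ex3) says that $Sy\to Sy'$ is a cokernel.

Conversely, given the fibration, call $f$ null if $f_*1=0$. Null morphisms form an ideal, and a null morphism into $Y$ factors through the null object $S0_Y$. A morphism $g$ factors through $m_{f^*0}$, necessarily in a unique way, if and only if $g_*1\leq f^*0$, that is, if and only if $fg$ is null. So $m_{f^*0}$ is the kernel of $f$, and in particular $m_x$ is the kernel of $e_x$. Cokernels are dual. Axioms (ex2) and (ex3) follow from Lemma~\ref{basic}(ii) and (iv), and Lemma~\ref{basic}(i) shows that the two constructions are mutually inverse.

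The structure of the fibration is expressed through kernels and cokernels, and conversely. This gives the claim about functors.
\end{proof}

We call a homological $\infty$-category \emph{pointed} if it has a zero object and its null objects are exactly the zero objects. In this case the fibration is determined by $\C$.

\begin{proposition}\label{pointed}
Let $\C$ be an $\infty$-category with a zero object. The following conditions are equivalent:
\begin{enum}
\item $\C$ admits the structure of a pointed homological $\infty$-category;
\item $\C$ has fibres and cofibres, and the following statements and their duals hold:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item if $k$ is the fibre of a morphism, the cofibre sequence of $k$ is a fibre sequence;
\item fibres are closed under composition;
\item if $k$ and $m$ are composable fibres, then $\cof(k)\to\cof(mk)$ is a fibre.
\end{enumerate}
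\end{enum}
In this case the kernels are the fibres and the cokernels are the cofibres. The exact functors are those that preserve zero objects, fibres and cofibres.
\end{proposition}

\begin{proof}
We prove (ii)$\Rightarrow$(i). Let $\E$ be the $\infty$-category of sequences $K\to X\to L$ that are both fibre and cofibre sequences, and let $p$ take the middle term. By (P1), $\E$ is equivalent to the full subcategory of $\Fun([1],\C)$ on the fibres, and also to the one on the cofibres. So we again check one half of each axiom.

The pullback of $K\to X$ along $Z\to X$ exists and is the fibre of $Z\to L$. Hence $p$ is a cartesian fibration. We have $1_X=\mathrm{id}_X$, and $S$ is the domain functor. For a fibre $m\colon Y\to X$, the functor $m_*$ is composition with $m$, by (P2). Suppose that $k\colon K\to Y$ is such that $mk$ is a fibre, and let $J$ be the fibre of $\cof(mk)\to\cof(m)$. By (P1) and the pasting law for pullbacks, $Y\simeq X\times_{\cof(mk)}J$ and $k$ is the fibre of $Y\to J$. This proves (F2). One half of (F3) is exactly (P3). The null objects are the $X$ for which $0\to X$ is invertible.

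We prove (i)$\Rightarrow$(ii). The object $S0_Y$ is null, so $\Map(1_Z,0_Y)\simeq\Map(Z,S0_Y)$ is contractible. Its natural map to $\Map(Z,Y)$ is the inclusion of the zero morphism, since there is essentially only one natural map $*\to\Map(-,-)$. For $f\colon X\to Y$ we obtain
\[
\Map(Z,Sf^*0)\simeq\Map(1_Z,f^*0)\simeq\Map(Z,X)\times_{\Map(Z,Y)}\Map(1_Z,0_Y).
\]
So $m_{f^*0}$ is the fibre of $f$, and dually $e_{f_*1}$ is its cofibre. The composite $\eta_x\varepsilon_x$ is a nullhomotopy of $e_xm_x$. It exhibits a fibre sequence because $\eta_x$ is cartesian, and a cofibre sequence because $\varepsilon_x$ is cocartesian. This gives (P1). Conditions (P2) and (P3) follow from Lemma~\ref{basic}(ii) and (F3).

By Lemma~\ref{basic}(i), the given fibration is the one built in the first part. The claim about functors follows as in Proposition~\ref{ordinary}.
\end{proof}

\begin{example}\label{examples}
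Commutative monoids, lattices with Galois connections, pairs of topological spaces and pairs of groups form homological categories \cite{Gra13}. The last two are not pointed.

A stable $\infty$-category satisfies (P1)--(P3), since every morphism is both a fibre and a cofibre.

Let $\T$ be a stable $\infty$-category with a t-structure, and let $\C=\T_{\geq0}\cap\T_{\leq n}$ with $n\geq0$. Fibres and cofibres in $\C$ are truncations of those in $\T$. The fibres are the morphisms that are monic on $\pi_n$, and the cofibres are those that are epic on $\pi_0$. The cofibre in $\T$ of a morphism of the first kind lies in $\C$, and dually. So (P1) and (P2) hold, and (P3) follows from the octahedral axiom. Taking spectra and $n=1$, we obtain the symmetric categorical groups studied in \cite{Dup08}.
\end{example}

\section{Thick subcategories and their quotients}

In this section we prove the localization theorem. We fix a homological fibration $p\colon\E\to\C$.

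\begin{definition}
A full subcategory $\N\subseteq\C$ is \emph{thick} if:
\begin{enumerate}[label=(T\arabic*)]
\item it contains the null objects and is closed under retracts;
\item for $x\in\E_X$, if two of $Sx$, $X$, $Qx$ lie in $\N$, then so does the third;
\item for $f\colon X\to Y$, if $X\in\N$ then $S(f_*1)\in\N$, and if $Y\in\N$ then $Q(f^*0)\in\N$.
\end{enumerate}
\end{definition}

The objects in (T3) are the normal image and the normal coimage of $f$. In an abelian category the thick subcategories are the Serre subcategories. In a stable $\infty$-category (T3) is automatic, and we recover the usual notion. Intersections of thick subcategories are thick.

\begin{proposition}\label{thick}
\leavevmode
\begin{enum}
\item The kernel of an exact functor is thick.
\item A thick subcategory $\M\subseteq\C$ is homological, and its inclusion is exact. A functor into $\M$ is exact if and only if it is exact as a functor into $\C$.
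\item If $\M$ is thick, a full subcategory of $\M$ is thick in $\M$ if and only if it is thick in $\C$.
\end{enum}
\end{proposition}

\begin{proof}
(i) It suffices to show that the null objects form a thick subcategory, since exact functors preserve all the constructions involved. If $X$ is a retract of a null object $Z$, then $1_X\to1_Z\simeq0_Z\to0_X$ lies over the identity. A morphism from a terminal to an initial object is invertible, so $X$ is null. By Lemma~\ref{basic}(v), condition (T2) is the two-out-of-three property of equivalences for $0\to x\to1$. If $X$ is null, then $f_*1\simeq f_*0\simeq0$, and $S0$ is null. This and its dual give (T3).

(ii) Let $\E^\M$ be the full subcategory of $\E$ on those $x\in\E_X$ for which $Sx$, $X$ and $Qx$ lie in $\M$. We have $f_*x\simeq(fm_x)_*1$. So by (T3) and (T2), $\E^\M$ is closed under $f_*$ for $f$ in $\M$, and dually under $f^*$. The adjunctions (F1) restrict, the equivalences (F2) restrict by Lemma~\ref{basic}(ii), and (F3) is inherited. The lift of an exact functor with values in $\M$ takes values in $\E^\M$.

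(iii) One implication is clear. Let $\N$ be thick in $\M$. Conditions (T1) and (T2) in $\C$ involve only objects of $\M$, because $\M$ is thick. For (T3), let $f\colon X\to Y$ with $X\in\N$, and put $I=S(f_*1)$. Then $I\in\M$. The cocartesian morphism $1_X\to f_*1$ corresponds to a morphism $g\colon X\to I$, and $g_*1\simeq1_I$ by (F2). So $I\simeq S(g_*1)$ lies in $\N$. The other half is dual.
\end{proof}

We will use the following three facts about localizations of $\infty$-categories.

\begin{enumerate}[label=(L\arabic*)]
\item Restriction identifies $\Fun(\D[W^{-1}],\D')$ with the full subcategory of $\Fun(\D,\D')$ on the functors that invert $W$. The homotopy category $\Ho(\D[W^{-1}])$ is the ordinary localization of $\Ho\D$. If both functors of an adjunction descend to localizations, they remain adjoint, with the induced unit and counit. In particular, localization preserves initial and terminal objects.
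\item \cite[Proposition~2.1.4]{Hin16} Let $\G\to\C$ be a cocartesian fibration, and let $V$ be a class of morphisms in its fibres that is preserved by all $f_*$. Let $\Sigma$ be a class of morphisms of $\C$ such that $s_*$ induces an equivalence of the $V$-localized fibres for every $s\in\Sigma$. Let $\ol\G$ be the localization of $\G$ at $V$ and at the cocartesian morphisms over $\Sigma$. Then $\ol\G\to\C[\Sigma^{-1}]$ is a cocartesian fibration with fibres $\G_X[V^{-1}]$, and $\G\to\ol\G$ preserves cocartesian morphisms. In other words, $\ol\G$ is classified by the functor that $X\mapsto\G_X[V^{-1}]$ induces on $\C[\Sigma^{-1}]$.
\item \cite[Corollary~7.6.13]{Cis19}, with all morphisms taken as fibrations. Let $\D$ have finite limits. Let $V$ contain the equivalences, satisfy two-out-of-three and be stable under pullback. Then $\D_{/x}[V^{-1}]\to\D[V^{-1}]_{/x}$ is an equivalence for every $x$.
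\end{enumerate}

Now fix a thick subcategory $\N$. Let $V$ be the class of morphisms $x\to y$ in the fibres of $p$ such that $y/x\in\N$. Let $\Sigma$ consist of the kernels $m_x$ with $Qx\in\N$ and the cokernels $e_x$ with $Sx\in\N$, up to equivalence. Both classes contain the equivalences, and both definitions are self-dual.

\begin{lemma}\label{key}
\leavevmode
\begin{enum}
\item $V$ satisfies two-out-of-three.
\item All the functors $f^*$ and $f_*$ preserve $V$.
\item The fibres have finite limits and colimits, and $V$ is stable under pullbacks and pushouts in the fibres.
\item For $s\in\Sigma$, the unit and the counit of $s_*\dashv s^*$ lie in $V$.
\item $S$ and $Q$ send morphisms in $V$, and cartesian or cocartesian morphisms over $\Sigma$, to composites of morphisms in $\Sigma$.
\end{enum}
\end{lemma}

\begin{proof}
In each part we prove one of two dual halves.

(i) Consider $x\to y\to z$. By Lemma~\ref{basic}(v) we may pass to $\E_{Sz}$ and assume $z=1$. By the dual statement we may then assume $x=0$. The claim is now (T2).

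(ii) Let $x\to y$ lie in $V$, and let $h$ be as in Lemma~\ref{basic}(iii). Then
\[
f^*y/f^*x\simeq Q(h^*x')\simeq Q\big((e_{x'}h)^*0\big).
\]
The codomain of $e_{x'}h$ is $y/x\in\N$. So this object lies in $\N$, by (T3).

(iii) Let $z\to y$ be a morphism of $\E_X$. By (F2) and Lemma~\ref{basic}(ii), the composition functor $(\E_X)_{/z}\to(\E_X)_{/y}$ is identified with $(m_{z'})_*\colon\E_{Sz}\to\E_{Sy}$. It has the right adjoint $m_{z'}^*$, so pullbacks along $z\to y$ exist. They preserve $V$, by (ii) and Lemma~\ref{basic}(v). Terminal objects exist by (F1).

(iv) Let $s=m_x$ with $Qx\in\N$, so that $x\to1$ lies in $V$. By (F2), the counit $s_*s^*z\to z$ is the projection $x\times z\to z$. This is a pullback of $x\to1$, so it lies in $V$. The image of the unit under $s_*$ is a section of a counit, so it lies in $V$ by (i). Finally, $s_*$ reflects $V$ by Lemma~\ref{basic}(v). The case of a cokernel is dual.

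(v) We treat $S$. If $x\to y$ lies in $V$, then $Sx\to Sy$ is $m_{x'}$ and $Qx'\in\N$. So it lies in $\Sigma$. Next let $s\in\Sigma$. A cartesian morphism over $s$ is a cocartesian one followed by a counit, and a cocartesian morphism over $s$ is a unit followed by a cartesian one. By (iv), it thus suffices to treat one of the two kinds for each $s$. If $s$ is a kernel, $S$ inverts the cocartesian morphisms over it. If $s=e_x$ with $Sx\in\N$, then $S$ sends a cartesian morphism $y\to y'$ over $s$ to $e_{x'}$, by Lemma~\ref{basic}(iv). This lies in $\Sigma$, because $Sx'\simeq Sx\in\N$.
\end{proof}

We are now ready to prove the main theorem.

\begin{theorem}\label{main}
Let $\C$ be a homological $\infty$-category and let $\N\subseteq\C$ be thick. Then $\C/\N:=\C[\Sigma^{-1}]$ carries a homological structure for which the localization functor $q\colon\C\to\C/\N$ is exact. Moreover:
\begin{enum}
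\item the kernel of $q$ is $\N$;
\item for every homological $\infty$-category $\D$, the functor $\Ex(\C/\N,\D)\to\Ex(\C,\D)$ is fully faithful, and its essential image consists of the exact functors that annihilate $\N$;
\item for every thick $\M\supseteq\N$, the functor $\M/\N\to\C/\N$ is an equivalence of homological $\infty$-categories onto the kernel of $\C/\N\to\C/\M$;
\item $\M\mapsto\M/\N$ is a bijection from the thick subcategories of $\C$ containing $\N$ to the thick subcategories of $\C/\N$, and $(\C/\N)/(\M/\N)\simeq\C/\M$.
\end{enum}
\end{theorem}

\begin{proof}
We first construct the fibration. Let $\ol\E$ be the localization of $\E$ at $V$ and at the cocartesian morphisms over $\Sigma$. By Lemma~\ref{key}(iv), it is also the localization at $V$ and at the cartesian morphisms over $\Sigma$. By Lemma~\ref{key}(ii) and (iv), both (L2) and its dual apply. So $\ol p\colon\ol\E\to\C/\N$ is a bifibration with fibres $\ol\E_X=\E_X[V^{-1}]$, and $\E\to\ol\E$ preserves cartesian and cocartesian morphisms. Note that every object of $\C/\N$ comes from $\C$, and every object of $\ol\E_X$ comes from $\E_X$.

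We check (F1). The fibres keep their initial and terminal objects. The section $1$ sends $\Sigma$ to cartesian morphisms over $\Sigma$, and the section $0$ sends it to cocartesian ones, so both descend. The functors $S$ and $Q$ descend by Lemma~\ref{key}(v). By (L1), the whole string of adjunctions descends, with its units and counits.

We check (F2). For $x\in\E_X$, the functor $\ol\E_{Sx}\to(\ol\E_X)_{/x}$ is the composite
\[
\E_{Sx}[V^{-1}]\to(\E_X)_{/x}[V^{-1}]\to\E_X[V^{-1}]_{/x}.
\]
The first functor is an equivalence by (F2) for $p$ and Lemma~\ref{basic}(v). The second is an equivalence by (L3) and Lemma~\ref{key}(i) and (iii). The other half is dual.

We check (F3). Up to equivalence, a cokernel of $\C/\N$ is $q(e_x)$ for some $x\in\E$. A cartesian morphism over it has its codomain in $\ol\E_{Qx}$, so it is the image of a cartesian morphism of $\E$ over $e_x$. Hence $S$ sends it to a cokernel. The other half is dual. Thus $\ol p$ is a homological fibration, and $q$ is exact by construction.

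We prove (i). If $X\in\N$, then $0_X\to1_X$ lies in $V$, so $qX$ is null. For the converse, call $z\in\E_X$ \emph{negligible} if there are a morphism $y\to z$ in $V$ and a morphism $y\to0$ in $\E_X$. If $w\to z$ is a morphism of $\E_X$ and $z$ is negligible, then so is $w$, because $V$ is stable under pullback. If $z\to w$ lies in $V$ and $z$ is negligible, then so is $w$. Therefore there is a functor $\E_X\to[1]$ that inverts $V$ and takes the value $0$ exactly on the negligible objects. It factors through $\ol\E_X$.

Suppose that $qX$ is null. Since $0_X$ is negligible, so is $1_X$. This gives a morphism $y\to0$ with $Qy\simeq1/y\in\N$. Applying $Q$ to $0\to y\to0$ exhibits $X\simeq Q0$ as a retract of $Qy$. Hence $X\in\N$.

We prove (ii). Full faithfulness follows from (L1), and functors in the image annihilate $\N$ by (i). Conversely, let $F\colon\C\to\D$ be exact and annihilate $\N$. Its lift inverts $V$, by Lemma~\ref{basic}(v). If $Qx\in\N$, then $Fx\simeq1$, so $Fm_x$ is invertible. The same holds dually, so $F$ inverts $\Sigma$, and its lift inverts the cocartesian morphisms over $\Sigma$. Hence $F$ and its lift descend to $\C/\N$ and $\ol\E$.

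The induced lift is compatible with $0$, $1$, $S$ and $Q$, because all objects come from $\C$ and $\E$. Consider the class of morphisms $u$ of $\C/\N$ such that the induced lift preserves all cocartesian morphisms over $u$. It contains the equivalences and the images of the morphisms of $\C$, and it is closed under composition and homotopy. By (L1), it contains every morphism. Cartesian morphisms are treated dually. So the induced functor is exact.

We prove (iii). Here $\M/\N$ is defined by Proposition~\ref{thick}. It is the localization of $\M$ at the morphisms of $\Sigma$ that lie in $\M$. By (T2), the domain of a morphism of $\Sigma$ lies in $\M$ if and only if its codomain does.

Let $\G\subseteq\E$ be the full subcategory on those $x$ with $Sx\in\M$, with no condition on $p(x)$. It is closed under all $f_*$, by (T3), so $\G\to\C$ is a cocartesian fibration. By Lemma~\ref{key}(v), $\G$ is also closed under $s^*$ for $s\in\Sigma$. So $s_*\dashv s^*$ restricts to the fibres of $\G$, with unit and counit in $V$. By (L2) we obtain a cocartesian fibration
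\[
\ol\G\to\C/\N\qquad\text{with fibres}\qquad\ol\G_X=\G_X[V^{-1}].
\]

The adjunction $1\dashv S$ restricts to an adjunction between $\M$ and $\G$, with invertible unit. The functor $S\colon\G\to\M$ descends to $\ol\G\to\M/\N$, by Lemma~\ref{key}(v). The functor $1\colon\M\to\G$ descends as well, because it sends a morphism of $\Sigma$ to a cocartesian morphism over $\Sigma$ followed by a counit in $V$. By (L1), the functor $1\colon\M/\N\to\ol\G$ is fully faithful. For $X,Y\in\M$, we therefore have
\[
\Map_{\M/\N}(X,Y)\simeq\Map_{\ol\G}(1_X,1_Y)\longrightarrow\Map_{\C/\N}(X,Y).
\]
The fibre of the second map over $u$ is $\Map_{\ol\G_Y}(u_*1_X,1_Y)$. It is contractible, since $1_Y$ is terminal in $\G_Y$ and hence in $\ol\G_Y$. So $\M/\N\to\C/\N$ is fully faithful.

By (i) for $\M$, the kernel $\M'$ of $\C/\N\to\C/\M$ consists of the objects equivalent to $qX$ with $X\in\M$. So $\M/\N\to\M'$ is an equivalence of $\infty$-categories, and it is exact by (ii). Its lift is fully faithful by Lemma~\ref{basic}(i). The lift is also essentially surjective: an object of $\ol\E^{\M'}$ comes from some $x\in\E_X$, and then $Sx$, $X$ and $Qx$ lie in $\M$. Hence the inverse equivalence is exact too.

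We prove (iv). If $\M'\subseteq\C/\N$ is thick, its preimage $\M$ is the kernel of the exact functor $\C\to(\C/\N)/\M'$, by (i). So $\M$ is thick and contains $\N$. As $q$ is essentially surjective, $\M'$ is the essential image of $\M$. Together with (iii), this gives the bijection. By (ii), the quotients $(\C/\N)/\M'$ and $\C/\M$ have the same universal property.
\end{proof}

We conclude this section with the ordinary and the pointed case.

\begin{corollary}\label{cases}
Let $\N$ be a thick subcategory of $\C$.
\begin{enum}
\item If $\C$ is a homological category in the sense of Grandis, then so are $\N$ and the ordinary category of fractions $\Ho(\C/\N)$. Theorem~\ref{main} holds for these ordinary quotients, with $\D$ ranging over Grandis homological categories.
\item If $\C$ is pointed, then so are $\N$, $\C/\N$ and, in case \textup{(i)}, $\Ho(\C/\N)$.
\end{enum}
\end{corollary}

\begin{proof}
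(i) The claim about $\N$ follows from Propositions~\ref{ordinary} and~\ref{thick}. We show that the fibres of $\ol p$ are posets. Since $\E_X$ is a poset, $(m_x)_*\colon\E_{Sx}\to\E_X$ is fully faithful, so the unit of $(m_x)_*\dashv m_x^*$ is invertible. This persists after localization at $V$. By (F2) for $\ol p$, the functor $(\ol\E_X)_{/x}\to\ol\E_X$ is then fully faithful. So every mapping space into $x$ is empty or contractible.

It follows that $\Map_{\ol\E}(x,y)\to\Map_{\C/\N}(\ol px,\ol py)$ is an inclusion of components. Hence $\Ho\ol\E\to\Ho(\C/\N)$ is a bifibration with the same fibres and the same functors $f_*$ and $f^*$. Adjunctions pass to homotopy categories, so (F1)--(F3) hold, and Proposition~\ref{ordinary} applies. The null objects and the thick subcategories are unchanged. Functors from $\C/\N$ and $\ol\E$ to ordinary categories factor through the homotopy categories, and fully faithful functors remain fully faithful on homotopy categories. So all the statements of Theorem~\ref{main} carry over.

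(ii) This is clear for $\N$. Localization preserves the zero object. For $X\in\N$, the morphism $X\to Q1_X\simeq0$ lies in $\Sigma$. By Theorem~\ref{main}(i), the null objects of the quotient are therefore its zero objects.
\end{proof}

\section{The 2-category of homological categories}

In this section we translate the localization theorem into the language of \cite{CJM25} and \cite{CJMR26}.

Let $\mathbf{Hlg}_\infty$ be the $2$-category of small homological $\infty$-categories, with hom-categories $\Ho\Ex(\C,\D)$. Let $\mathbf{Hlg}$ be its full sub-$2$-category on the Grandis homological categories. Let $\mathbf{Hlg}^*_\infty$ and $\mathbf{Hlg}^*$ be the full sub-$2$-categories of these on the pointed objects. By Proposition~\ref{ordinary}, $\mathbf{Hlg}^*$ consists of the pointed homological categories, the functors that preserve zero objects, kernels and cokernels, and all natural transformations. It is the $2$-category called $\mathbf{HomCat}$ in \cite{CJMR26}.

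Call an exact functor \emph{null} if it annihilates every object, and call every $2$-cell between null functors null. These classes are closed under whiskering, so they form a $2$-ideal in the sense of \cite{CJM25}. For this $2$-ideal, the definition of a $2$-kernel takes a simple form. A $1$-cell $k$ is a $2$-kernel of $F$ if composition with $k$ is fully faithful on all hom-categories, with essential image the $1$-cells $u$ for which $Fu$ is null. The definition of a $2$-cokernel is dual.

Following \cite{CJMR26}, we consider three conditions:
\begin{enumerate}[label=(H\arabic*)]
\item every $1$-cell has a $2$-kernel and a $2$-cokernel;
\item $2$-kernels are closed under composition, and so are $2$-cokernels;
\item if $m$ is a $2$-kernel, $e$ is a $2$-cokernel and the $2$-kernel of $e$ factors through $m$ up to isomorphism, then $em$ is isomorphic to a $2$-cokernel followed by a $2$-kernel.
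\end{enumerate}
A $2$-category is \emph{$2$-homological} if it has a bizero object, the $1$-cells that factor through it are zero objects of their hom-categories, and (H1)--(H3) hold for the resulting $2$-ideal.

\begin{theorem}\label{twohom}
In each of $\mathbf{Hlg}_\infty$, $\mathbf{Hlg}$, $\mathbf{Hlg}^*_\infty$ and $\mathbf{Hlg}^*$, the $2$-ideal of null functors is closed and satisfies \textup{(H1)--(H3)}. Up to equivalence, the $2$-kernels are the inclusions of thick subcategories and the $2$-cokernels are the quotient functors.

In particular, $\mathbf{Hlg}^*$ and $\mathbf{Hlg}^*_\infty$ are $2$-homological.
\end{theorem}

\begin{proof}
We use Theorem~\ref{main}, together with Corollary~\ref{cases} in the ordinary and pointed cases.

Let $F\colon\C\to\D$ be exact. By Proposition~\ref{thick}, the inclusion of its kernel is a $2$-kernel of $F$. Let $\N$ be the smallest thick subcategory of $\D$ that contains the values of $F$. Kernels of exact functors are thick, so an exact functor $G$ on $\D$ annihilates $\N$ if and only if $GF$ is null. By Theorem~\ref{main}(ii), $\D\to\D/\N$ is a $2$-cokernel of $F$. This proves (H1). Conversely, by Theorem~\ref{main}(i) and (ii), the inclusion of any thick subcategory is the $2$-kernel of its quotient functor, and that functor is its $2$-cokernel.

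Condition (H2) is Proposition~\ref{thick}(iii) together with Theorem~\ref{main}(iv). In (H3) we may take $m$ to be the inclusion of $\M$ and $e$ to be $\C\to\C/\N$. The hypothesis then says that $\N\subseteq\M$. So $em$ factors as $\M\to\M/\N\to\C/\N$, and the second functor is a $2$-kernel by Theorem~\ref{main}(iii).

Closedness means that $2$-kernels reflect, and $2$-cokernels coreflect, null $1$-cells and null $2$-cells. For $1$-cells this holds because inclusions reflect null objects and quotient functors are essentially surjective. For $2$-cells it is automatic.

In the pointed cases, the terminal category is a bizero object. The null functors are the zero-valued ones, and these are zero objects of the functor categories.
\end{proof}

In the $\infty$-categorical setting, the theory now applies to itself.

\begin{corollary}
The $\infty$-category of small homological $\infty$-categories and exact functors is a (large) homological $\infty$-category. Its fibre over $\C$ is the lattice of thick subcategories of $\C$.
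\end{corollary}

\begin{proof}
The total category consists of the pairs $(\C,\N)$ with $\N$ thick, and of the exact functors that send $\N$ into $\N'$. Here $F^*$ takes preimages, and $F_*$ takes the thick subcategory generated by the image. Condition (F1) holds with $S(\C,\N)=\N$ and $Q(\C,\N)=\C/\N$. Condition (F2) is Proposition~\ref{thick}(iii) together with Theorem~\ref{main}(iv). Both halves of (F3) follow from Theorem~\ref{main}(iii).
\end{proof}

\section{Comparison with the literature and applications}

In this section we relate our quotients to the known ones, and we show that the hypotheses of Theorem~\ref{twohom} are needed.

\begin{remark}
For an abelian category, $\Ho(\C/\N)$ is the quotient of \cite{Gab62}. For a stable $\infty$-category, $\C/\N$ is the Verdier quotient, in the form given in \cite[Theorem~I.3.3]{NS18}. Quotients of Puppe exact categories are due to Grandis \cite{Gra92}. Quotients of pointed di-exact homological categories were constructed in \cite{CJMR26} by a three-arrow calculus of fractions. The $2$-categories $\mathbf{Hlg}$ and $\mathbf{Hlg}_\infty$ are examples for the non-pointed theory asked for in that paper.

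Theorem~\ref{main} concerns objects whose higher cells are invertible. It does not treat quotients of $2$-categories with non-invertible $2$-cells, or triangulated categories without an enhancement.
\end{remark}

The stronger exactness conditions pass to our quotients. Call a morphism \emph{normal} if it is a cokernel followed by a kernel. Di-exactness asks that normal morphisms be closed under composition. Grandis exactness, as in the factorization axiom of \cite{CJM25}, asks that every morphism be normal.

\begin{proposition}
If normal morphisms are closed under composition in $\C$, then so they are in $\C/\N$. If every morphism of $\C$ is normal, then so is every morphism of $\C/\N$.
\end{proposition}

\begin{proof}
Up to equivalence, a kernel followed by a cokernel in $\C/\N$ is $q(e_ym_x)$ with $x,y\in\E_X$. Under either hypothesis it is normal. Since kernels compose and cokernels compose, the normal morphisms of $\C/\N$ are closed under composition. They include the equivalences. Under the second hypothesis they also include the images of all morphisms of $\C$, and hence all morphisms.
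\end{proof}

\begin{remark}
The Pure Snake Lemma of Caviglia, Mesiti and Van der Linden \cite{CMV26} holds in every $2$-homological $2$-category. By Theorem~\ref{twohom}, it applies to localization sequences of arbitrary pointed homological categories and $\infty$-categories. On the other hand, the inclusion hypothesis in (H3) cannot be removed, since it is needed already for abelian categories \cite{CJMR26,CMV26}.
\end{remark}

In the last two examples, all categories are ordinary and pointed, and an exact functor is one that preserves zero objects, kernels and cokernels.

\begin{example}
Without (ex2), condition (H2) fails. Let $\A$ be the category of triples $(U,U',W)$ of finite-dimensional vector spaces over a field $k$, equipped with a bilinear map $U\times U'\to W$. Kernels are computed componentwise, and cokernels are quotients by the ideal generated by the image. As for rings, cokernels compose and (ex3) holds, but kernels do not compose.

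The functor $(U,U',W)\mapsto U'$ is exact. Its kernel $\M$ consists of the triples $(U,0,W)$, and is the product of two copies of the category of finite-dimensional vector spaces. So the triples $(U,0,0)$ form the kernel $\N$ of an exact functor on $\M$.

Let $F$ be an exact functor on $\A$ that annihilates $\N$. Consider
\[
(0,W,0)\to(0,W,W)\to(k,W,W),
\]
where the last object carries scalar multiplication. The second morphism is the kernel of the projection to $(k,0,0)$, so $F$ inverts it. The first morphism has cokernel $(0,0,W)$, and the composite has cokernel $(k,0,0)$. Hence $F(0,0,W)\cong F(k,0,0)=0$, and so $F$ annihilates all of $\M$. Thus the composite of the $2$-kernels $\N\to\M\to\A$ is not a $2$-kernel.
\end{example}

\begin{example}
Without (ex3), condition (H3) fails. An object of $\A$ consists of finite pointed sets $A$, $B$, $C$ and of subsets $P\subseteq A$ and $T\subseteq A\times B\times C$ containing the base points. We require that $a\in P$ whenever $(a,b,c)\in T$ and $b$ or $c$ is the base point. Morphisms are triples of pointed maps that preserve $P$ and $T$. The kernels are the induced substructures. A cokernel collapses a substructure, takes the images of $P$ and $T$, and enlarges $P$ as required. Both classes are closed under composition.

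The functors to pointed sets given by $B$ and by $A\vee B$ are exact. Call their kernels $\M$ and $\N$ respectively. Let $X$ have $A=\{*,a\}$, $B=\{*,b\}$, $C=\{*,c\}$, with $P=\{*\}$ and $T=\{(*,*,*),(a,b,c)\}$. Let $Y\in\M$ be the substructure that omits $b$, and let $Z\in\N$ be the one that omits $a$ and $b$. Consider the comparison
\[
t\colon Y/Z\to\ker(X/Z\to X/Y).
\]
It lies in $\M$, and $a$ belongs to $P$ in its codomain but not in its domain.

An exact functor on $\A$ that annihilates $\N$ inverts $X\to X/Z$ and $Y\to Y/Z$, so it inverts $t$. But on $\M$, the functor $(A,P)$ to the category of pointed sets with a pointed subset is exact, annihilates $\N$ and does not invert $t$. So whenever the $2$-cokernels $\M/\N$ and $\A/\N$ exist, the functor $\M/\N\to\A/\N$ is not conservative, and hence it is not a $2$-kernel.
\end{example}

\end{document}
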